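\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Dynamic correlations in an ordered c(2$\times$2) lattice gas at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the equilibrium dynamic correlation function of the square lattice
gas with nearest-neighbor repulsion $\phi$ in its low-temperature
c(2$\times$2) phase. The derivation starts from the full many-particle
dynamics and gives a proved error bound for all times, wave vectors and probe
areas. The result is an explicit two-mode formula that includes generation and
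recombination of excess particles and vacancies. Recombination is diffusion
limited. At half filling the order parameter relaxes in a time
$\phi e^{\phi}/8\pi$, longer by a factor of order $\phi$ than a contact
estimate. Measured against the static fluctuations, the error at half filling
is $O(e^{-\phi})$ at kinetic and at hydrodynamic times, and
$O(\ln\phi/\phi)$ in the crossover between them. The known theory of
independent defects is obtained as the short-time limit, and the time at which
it fails is determined.
\end{abstract}

\maketitle

\section{Introduction}

Lattice gases with particle-conserving dynamics \cite{Kawasaki,Spohn} are the
standard models of adsorbed layers. Their density correlation function
$\av{\delta n_x(t)\delta n_y(0)}$ is what probe-area and scattering
experiments measure. In the presence of interaction it is usually estimated by
variational \cite{Gortel}, memory-function \cite{Miret} or gradient
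\cite{Hazra} approximations.

We consider the c(2$\times$2) phase of the gas with nearest-neighbor
repulsion. Chumak and Uebing \cite{Chumak} showed that mass is carried in this
phase by two-step jumps of excess particles and vacancies. They described
these defects by diffusion equations with generation and recombination terms,
an approach applied to density fluctuations in Ref.~\cite{ACM}. Argyrakis,
Maragakis, Chumak and Zhugayevych \cite{AMCZ} then obtained the correlation
function on the scale of single jumps, to first order in the defect
concentration. Their defects are independent random walkers and do not react.
The long-time part is taken from the separate theory of Ref.~\cite{ACM}, and
the truncation is supported by simulations rather than by an error estimate.
They leave open the many-particle treatment that generation and recombination
require.

The rigorous results known to us concern other regimes. The hydrodynamic limit
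\cite{VY} and diffusive decay of correlations \cite{CCR} are proved under
mixing conditions that exclude coexisting ordered phases. Sharp decay for
nongradient dynamics is known for product measures \cite{GuYang}. The bound of
Ref.~\cite{SY} on the diffusivity holds at all temperatures but is not sharp.
The logarithm in two-dimensional diffusion-limited rates is classical
\cite{Torney}. It has been established for Brownian particles with prescribed
reaction rules, in a kinetic limit on finite time intervals \cite{HR,RR}. In
the lattice gas the reacting species and their reaction have to be extracted
from the jumps of the particles.

The aims of this paper are (i) to give one formula for the correlation
function from kinetic to hydrodynamic times; (ii) to find the recombination
coefficient in it, with its numerical constant; (iii) to prove an error bound
without discarding any configuration. The method is to bound the resolvent of
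the dynamics from both sides by the classical Dirichlet and Thomson
principles. The trial function attaches a depletion cloud to each vacancy. The
trial flow carries one defect around all the others.

Section~\ref{sec_spec} defines the model and Section~\ref{sec_gen} gives the
static properties of the defects. The kinetic equations are written and solved
in Section~\ref{sec_eq}. Section~\ref{sec_cf} proves that they give the true
correlation function (Theorem~\ref{thm}). Section~\ref{sec_probe} turns to
probe areas and to the comparison with earlier theory.

\section{System specification}\label{sec_spec}

Each site of $\mathbb Z^2$ holds $n_x=0$ or $1$ particles. A pair of occupied
neighbors has energy $\phi$ in units of the temperature, and $q=e^{-\phi}$. As
in Ref.~\cite{AMCZ}, a particle with $j$ occupied neighbors jumps to each
empty neighboring site with rate $q^{-j}$.

Sites of the almost empty sublattice $A$ are denoted by $\alpha$, and sites of
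the almost filled sublattice $B$ by $\sigma$. The defect variables are
$\eta_\alpha=n_\alpha$ and $\eta_\sigma=1-n_\sigma$, and $D=\{x:\eta_x=1\}$. A
\emph{cluster} is a nearest-neighbor component of $D$. A \emph{monomer} is a
cluster with one site. Distances are taken in the maximum norm, $\Lambda_x(r)$
is the box of radius $r$ around $x$, and $e$ runs over the four unit vectors.

For a finite set $K$, let $\partial K$ be the set of bonds with exactly one
end in $K$, and let $Q(K)=|K\cap A|-|K\cap B|$ be its charge. The numbers of
bonds of $\partial K$ with inner end in $A$ and in $B$ differ by $4Q(K)$, so
$|Q(K)|\le|\partial K|/4$. For $K=D$ the bonds of the first kind are exactly
the pairs of occupied neighbors. The grand canonical weight is therefore
\begin{equation}\label{wt}
\wt(D)=q^{|\partial D|/2}z^{Q(D)},
\end{equation}
where $z$ is $q^2$ times the fugacity. Half filling corresponds to $z=1$.
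Averages $\av{\cdot}$ refer to the infinite-volume limit with defect-free
boundary conditions. Since (\ref{wt}) is a ferromagnetic Ising weight, this
limit exists by monotonicity and is invariant under translations that preserve
the sublattices.

The weights of the two monomers, and our small parameter, are
\begin{equation}
a=q^2z,\qquad b=q^2/z,\qquad \lambda=qz=a/q .
\end{equation}
Note that $\lambda b=q^3$. We put $a_x=a$ on $A$ and $a_x=b$ on $B$.
Throughout we fix $z_0\in(0,1]$ and assume
\begin{equation}\label{range}
\phi\ge\phi_0(z_0),\qquad z_0\le z\le\frac{1}{q\phi^2},
\end{equation}
with $\phi_0$ large. Then $\lambda\le\phi^{-2}$, $q\le C\lambda$ and
$b\le Ca$. Here and below, $C$ and the constants in $O(\cdot)$ depend only on
$z_0$. The mean concentration is $c=\frac12+\frac12(a-b)+O(\lambda a)$ by
Lemma~\ref{lem_cum} below. Thus (\ref{range}) covers
$|c-\frac12|\le\mathrm{const}\cdot q^2$, and on the particle-rich side it
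extends to $c-\frac12\sim q/\phi^2$.

A jump adds two adjacent sites to $D$ or removes them. The dynamics is
reversible. Its semigroup is $e^{-t\cL}$, where $\cL\ge0$ is self-adjoint and
has the local functions as a core \cite{Liggett}. The Dirichlet form is
\begin{equation}\label{dir}
\cE(f)=\av{f\cL f}=\sum_{\text{bonds }\alpha\sigma}
\Big\langle \mathbf 1\{\alpha,\sigma\notin D\}\,q^{-j}
\big[f(D\cup\{\alpha,\sigma\})-f(D)\big]^2\Big\rangle ,
\end{equation}
where $j$ is the number of defects adjacent to $\sigma$.

For lattice functions we use the scalar product $(u,v)=\sum_xa_xu_xv_x$ with
norm $\|u\|$, and we write $|u|_p$ for the unweighted $\ell^p$ norms. Let
$\delta X=X-\av X$ and $Iu=\sum_xu_x\delta\eta_x$. The correlation function is
then the kernel of the operator $I^*e^{-t\cL}I$:
\begin{equation}
(u,I^*e^{-t\cL}Iv)=\sum_{x,y}u_xv_y\av{\delta\eta_x(t)\delta\eta_y(0)} .
\end{equation}
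For an $L\times L$ probe area the observed quantities are
\begin{equation}
S_L(t,k)=\frac1{L^2}\sum_{x,y}\av{\delta n_x(t)\delta n_y(0)}e^{-ik(x-y)},
\qquad S_L(t)=S_L(t,0).
\end{equation}
The limit $L\to\infty$ is the dynamic structure factor $S(t,k)$.

\section{General outlook}\label{sec_gen}

A typical configuration is a dilute gas of monomers with occasional larger
clusters. We need two quantitative forms of this picture: large groups of
defects are rare, and monomers are nearly Poisson distributed.

\begin{lemma}\label{lem_P}
Let $D$ and $D'$ be independent equilibrium configurations. The probability
that $D\cup D'$ contains a sequence of sites that starts at a given site, has
steps of length at most $11$, and reaches distance $r\ge1$, is at most
$q^{r/15}$.
\end{lemma}

\emph{Proof.} We use Dobrushin's shift \cite{Dobrushin} in a finite volume.
Suppose that every bond of $\partial V$ has a defect at its inner end and none
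at its outer end. Then all neighbors of $U=V\setminus D$ lie in $V$. Replace
$D\cap V$ by $U+(1,0)$. This map is injective. Since the shift reverses the
charge of $U$, the map divides the weight by exactly $\wt(V)$. So the event
has probability at most $\wt(V)\le q^{|\partial V|/4}$.

Fill each cluster by adding the finite components of its complement, and keep
the maximal filled clusters. They cover $D$, they are pairwise nonadjacent,
and each is bounded by one contour. The bound above applies to any union of
them. A sequence as in the lemma yields a chain of distinct such sets, each
from $D$ or $D'$, with consecutive sets within distance $11$ and total contour
length $n\ge r/3$. There are at most $C^n$ such chains, and each has
probability at most $q^{n/4}$. Summing over $n$ gives the claim. \eop

Exchanging $D$ and $D'$ on the components of their symmetric difference that
meet a finite set $\Sigma$ preserves their joint law \cite{vdB}. Hence, if
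$|F|,|F'|\le1$, $F$ depends on $\Sigma$, and $F'$ depends on sites at distance
at least $r$ from $\Sigma$, then
\begin{equation}\label{mix}
|\av{FF'}-\av F\av{F'}|\le2|\Sigma|\,q^{r/15}.
\end{equation}

Call a site $x$ \emph{free} if $\Lambda_x(5)$ contains no defect. An
\emph{obstacle} is a $*$-connected component of nonfree sites, where
$*$-adjacency includes diagonals. Fill the obstacles as above and call the
maximal filled obstacles \emph{holes}. A site in no hole is \emph{open}; open
sites are free. The \emph{rim} of a hole consists of the sites outside it that
are $*$-adjacent to its obstacle. Rim sites are open, by maximality, and lie
within distance $6$ of a defect. The rim is connected by nearest-neighbor
steps. This is Kesten's lemma: the sites that are $*$-adjacent to a finite
$*$-connected set, and are joined to infinity by nearest-neighbor paths
avoiding it, form a connected set \cite{Timar}.

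Fix $r_1=10^4$. Let $\rho_x$ be the least integer $r\ge r_1$ such that, for
every integer $r'\ge r$, all obstacles meeting $\Lambda_x(r')$ have diameter
at most $r'/10$. Lemma~\ref{lem_P} gives
\begin{equation}\label{tail}
\mathrm P(\rho_x>r)\le q^{r/400},\qquad r\ge r_1 .
\end{equation}
Deleting defects cannot increase $\rho_x$. For $r\ge\rho_x$, the holes meeting
$\Lambda_x(r/2)$ have diameter at most $r/10$, and they are the same for $D$
and for $D\cap\Lambda_x(r)$.

A variable $Y$ is \emph{tame at $x$} if $|Y|\le Ce^{2\rho_x}$ and
$Y(D)=Y(D\cap\Lambda_x(r))$ whenever $r\ge2\rho_x(D)$. For example, $\rho_x$
is tame. A field $X_x$ is \emph{monomer-like} if each $X_x$ is tame at $x$ and
$X_x=\eta_x$ in the following situation: $\rho_x=r_1$, and $\Lambda_x(r_1)$
contains either at most one defect or no defect on the sublattice of $x$.
Semicolons will denote cumulants.

\begin{lemma}\label{lem_cum}
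Let $n\le4$, let $Y^i$ be tame at $x_i$, and let
$d=\operatorname{diam}\{x_1,\dots,x_n\}$. Then
\begin{equation}\label{cumA}
|\av{Y^1;\dots;Y^n}|\le C\big(\av{|Y^1|}+q^{20}\big)e^{-2d}.
\end{equation}
For monomer-like fields $X^i$,
\begin{equation}\label{cumB}
\av{X^1_{x_1};\dots;X^n_{x_n}}=a_{x_1}\mathbf 1\{x_1=\dots=x_n\}
+O\big(\lambda\min_ia_{x_i}\,e^{-2d}\big).
\end{equation}
\end{lemma}

\emph{Proof.} Let $d$ be large first. Split the points into two groups at
distance at least $d/3$, and evaluate $Y^i$ on $D\cap\Lambda_{x_i}(d/9)$. By
(\ref{tail}) this changes every moment by $O(q^{c_1d})$, with an absolute
$c_1>0$. The new variables are bounded by $Ce^{Cd}$, so by (\ref{mix}) their
moments factorize between the groups up to $Ce^{Cd}q^{d/135}$. The cumulant is
therefore at most $Cq^{20}e^{-2d}$ once $d$ exceeds an absolute constant.

Now let $d$ be bounded. The event that some $\rho_{x_i}$ exceeds $r_1$
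contributes $O(q^{25})$ to each moment. Off this event the variables are
bounded, which proves (\ref{cumA}).

For (\ref{cumB}), note that a given set $K$ is a union of clusters with
probability at most $\wt(K)$, as one sees by deleting it. A cluster of bounded
size other than a monomer has $P=|\partial K|/2\ge3$ and $P-Q\ge3$, so its
weight is $O(q^3)$. Consequently
\begin{equation}\label{two}
\mathrm P(\text{a bounded box contains two defects, one on the sublattice of }x)
\le C(q^3+a\,a_x)\le C\lambda a_x .
\end{equation}
This gives $\av{\eta_x}=a_x(1+O(\lambda))$. Order the points so that $a_{x_1}$
is smallest, and apply (\ref{two}) with $x=x_1$ to a box containing all
$\Lambda_{x_i}(r_1)$. It shows that $\av{\prod_iX^i_{x_i}}$ equals the right
side of (\ref{cumB}). The other terms of the cumulant are products of at least
two moments and are $O(a\,a_{x_1})$. \eop

For monomer-like $X$ and $X'$, summing (\ref{cumB}) gives
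\begin{equation}\label{lin}
\Big\langle\sum_xu_x\delta X_x\,\sum_yv_y\delta X'_y\Big\rangle
=(u,v)+O(\lambda\|u\|\|v\|).
\end{equation}
In particular $I^*I=1+O(\lambda)$. For
$\cQ=\sum_{\sigma,\alpha}w_\sigma h_{\alpha-\sigma}\,\delta X_\sigma\delta X'_\alpha$
we obtain
\begin{equation}\label{quad}
\av{(\delta\cQ)^2}\le Cb|w|_2^2\big(a|h|_2^2+\lambda|h|_\infty^2\big),\qquad
|\av{\cQ\,Iv}|\le C\lambda\sqrt b\,|w|_2|h|_\infty\|v\| .
\end{equation}
The two terms of the first bound come from products of covariances and from
the fourth cumulant. The second bound comes from the third cumulant.

\section{Kinetic equations for structural defects}\label{sec_eq}

A monomer moves along a \emph{link} $l=(x,y,x')$, which is a path of three
distinct sites \cite{Chumak}. Write $\nabla_lu=u_{x'}-u_x$ and
\begin{equation}
\cD_A(u)=\frac12\sum_{l\text{ with ends in }A}(\nabla_lu)^2 ,
\end{equation}
and define $\cD_B$ likewise. For a function that lives on one sublattice we
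drop the index. Let $P_n$ be the $n$-step distribution of the simple random
walk, acting by convolution. The operator of the form $\cD$ is $\cA=8(1-P_2)$.
The symbols of $P_1$ and $\cA$ are
\begin{equation}
\gamma(k)=\tfrac12(\cos k_1+\cos k_2),\qquad \omega(k)=8(1-\gamma^2).
\end{equation}

Let $a_xu_x$ be the deviation of the defect concentration from equilibrium.
Then
\begin{equation}
w_\sigma=u_\sigma+(P_1u)_\sigma
\end{equation}
measures the local deviation from the mass action law. We consider the kinetic
equations
\begin{equation}\label{kin}
\dot u_\alpha=-q^{-1}(\cA u)_\alpha-\kappa b\,(P_1w)_\alpha,\qquad
\dot u_\sigma=-(\cA u)_\sigma-\kappa a\,w_\sigma .
\end{equation}
They have the reaction-diffusion structure of Refs.~\cite{Chumak,ACM}, and for
$\kappa=0$ they are the random walks of Ref.~\cite{AMCZ}. We write them as
$\dot u=-\Omega u$, with $\Omega=\Omega_{\rm d}+\Omega_{\rm r}$. The quadratic
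form of $\Omega$ is $\cE_0=\cE_{\rm d}+\cE_{\rm r}$, where
\begin{equation}
\cE_{\rm d}(u)=\lambda\cD_A(u)+b\cD_B(u),\qquad
\cE_{\rm r}(u)=\kappa ab|w|_2^2 .
\end{equation}

For observation time $t$ we choose
\begin{equation}\label{kappa}
\kappa=\frac{\beta}{q},\qquad \beta=\frac{8\pi}{\ln(\tau/q)},\qquad
\tau=\min\{\max(t,1),\,1/\lambda\}.
\end{equation}
This value is held fixed in $e^{-t\Omega}$. Note that $\beta$ is of order
$1/\phi$ and $\kappa ab=\beta q^3$. Equation (\ref{kappa}) is the Smoluchowski
rate for a depletion cloud of squared radius $\tau/q$. The cloud grows
diffusively until it reaches the distance between defects, and for
$t\ge1/\lambda$ we have $\kappa=8\pi/[q\ln(1/a)]$. At this stage (\ref{kin})
and (\ref{kappa}) are an ansatz; they are justified in Section~\ref{sec_cf}.

In the Fourier variables $(\sqrt a\,\hat u_A,\sqrt b\,\hat u_B)$,
\begin{equation}\label{matrix}
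\Omega(k)=\begin{pmatrix}\omega/q&0\\0&\omega\end{pmatrix}
+\kappa\,\mathbf n\mathbf n^{T},\qquad
\mathbf n=\begin{pmatrix}\gamma\sqrt b\\ \sqrt a\end{pmatrix}.
\end{equation}
The corresponding structure factor is a sum of two exponentials:
\begin{equation}\label{S0}
S^0(t,k)=\frac12\,(\sqrt a,\,-\sqrt b)\;e^{-t\Omega(k)}
\begin{pmatrix}\sqrt a\\-\sqrt b\end{pmatrix}.
\end{equation}

We shall need two facts about these equations. The first concerns the cloud.
Put $G^N=\frac18\sum_{i=0}^{N-1}P_{2i+1}$, so that $\cA G^N=P_1-P_{2N+1}$. The
standard estimates $P_{2i}(0)=1/(\pi i)+O(i^{-2})$ and $|P_n|_\infty\le C/n$
give, for $N\ge2$,
\begin{gather}
\cD(G^N)=\frac18\sum_{i=1}^N[P_{2i}(0)-P_{2i+2N}(0)]=\frac{\ln N}{8\pi}+O(1),
\qquad G^N_e=\frac{\ln N}{8\pi}+O(1),\label{G1}\\
|G^N|_\infty\le C\ln N,\qquad |G^N|_2^2\le CN,\qquad |G^N|_1=N/8,\qquad
|\nabla_lG^N|\le C.\label{G2}
\end{gather}
The last bound holds because $|\hat G^N|\le1/\omega$, the symbol of $\nabla_l$
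is at most $2\sqrt\omega$ in modulus, and $\omega^{-1/2}$ is integrable.

The second fact concerns the resolvent. Let $u=(1+t\Omega)^{-1}g$ with
$\|g\|=1$, and put
\begin{equation}
s=\lambda t,\qquad \vartheta=\kappa at=\beta s .
\end{equation}
Clearly $\|u\|^2+t\cE_0(u)\le1$. Let
$\mathsf R=\operatorname{diag}\big((1+t\omega/q)^{-1},(1+t\omega)^{-1}\big)$.
Inverting the rank-one term of (\ref{matrix}), with $\hat g$ in the same
variables, gives
\[
\sqrt{ab}\,|\hat w|
=\frac{|\mathbf n^T\mathsf R\hat g|}{1+t\kappa\,\mathbf n^T\mathsf R\mathbf n}
\le\frac{\sqrt{a+b}\,|\hat g|}{1+t\omega+\vartheta}.
\]
It follows that
\begin{equation}\label{apriori}
b|w|_2^2\le\frac{C}{(1+\vartheta)^2},\qquad
tb\,\cD(w)\le\frac{C}{1+\vartheta},\qquad
\frac{t\cE_{\rm r}(u)}{\phi}\le\frac{Cs}{(\phi+s)^2},\qquad
\|t\Omega_{\rm r}u\|+\|t\Omega_{\rm d}u\|\le C .
\end{equation}

\section{Correlation function}\label{sec_cf}

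\begin{theorem}\label{thm}
Assume (\ref{range}), and let $\kappa$ be given by (\ref{kappa}). For every
$t\ge0$,
\begin{equation}\label{main}
\big\|I^*e^{-t\cL}I-e^{-t\Omega}\big\|\le C\epsilon(t),\qquad
\epsilon(t)=\lambda+\frac{s\ln(2+s)}{(\phi+s)^2},\qquad s=\lambda t .
\end{equation}
In particular, the error is $O(\ln\phi/\phi)$ uniformly in time.
\end{theorem}

The case $t=0$ is (\ref{lin}), so fix $t>0$. Take a finitely supported $u$
such that $g=(1+t\Omega)u$ has norm one. Such $g$ are dense in the unit
sphere. Put $R=(1+t\cL)^{-1}$ and $R_0=(1+t\Omega)^{-1}$. The functional
\begin{equation}
\Phi(f)=\av{f^2}+t\cE(f)-2\av{f\,Ig}
\end{equation}
has its minimum $-(g,I^*RIg)$ at $f=RIg$. We compare this minimum with
\begin{equation}
\Phi_0=\|u\|^2+t\cE_0(u)-2(u,g)=-\|u\|^2-t\cE_0(u)=-(g,R_0g).
\end{equation}
Call a random variable $Y$ \emph{negligible} if $\av{Y^2}\le C\epsilon$ and
$|\av{Y\,Iv}|\le C\lambda\|v\|$ for all $v$. By (\ref{lin}),
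$\sum_xv_x\delta(X_x-\eta_x)$ is negligible whenever $X$ is monomer-like and
$\|v\|\le C$.

\subsection{Upper bound}

We define an occupation number $\xi$ that does not respond to neutral
deformations. On a cluster $K$ of diameter at most $r_1$, spread the amount
$|Q(K)|$ evenly over the sites of $K$ on its majority sublattice, and put
$\xi=0$ on its other sites. Elsewhere put $\xi=\eta$. The field $\xi$ is local
and monomer-like, and it gives each cluster the same charge as $\eta$ does.

Let $N=\lceil\tau/q\rceil$ and $h=\beta G^N$. By (\ref{G1}) and (\ref{G2}),
\begin{equation}\label{h}
\cD(h)=\beta+O(\beta^2),\qquad |h|_\infty\le C,\qquad
a|h|_2^2\le C\beta^2\lambda\tau\le C\beta^2 ,
\end{equation}
and $h=1+O(\beta)$ on odd vectors of length at most $3$. Since
$\lambda\tau\le\min(1,\lambda+s)$, we also have
\begin{equation}\label{h2}
a|h|_2^2/(1+\vartheta)\le C\epsilon .
\end{equation}
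The trial function is
\begin{equation}
f_u=\sum_xu_x\delta\xi_x-\delta\cQ,\qquad
\cQ=\sum_{\sigma,\alpha}w_\sigma h_{\alpha-\sigma}\,\delta\xi_\sigma\delta\xi_\alpha .
\end{equation}
By (\ref{quad}), (\ref{apriori}) and (\ref{h2}), $f_u-Iu$ is negligible. It
remains to estimate $\cE(f_u)$.

Consider a jump in (\ref{dir}) on the bond $\alpha_0\sigma_0$. Let $K^+$ be
the cluster that contains the bond after the jump. Let
$K^-=K^+\setminus\{\alpha_0,\sigma_0\}$, and let $D'$ be the set of all other
defects. Suppose first that $\operatorname{diam}K^+\le r_1$, so that there are
boundedly many shapes. Let $\xi^\pm$ be the occupation numbers of the
configurations $K^\pm$. The jump changes $f_u$ by
\begin{equation}\label{df}
\Delta f=\sum_x(\xi^+_x-\xi^-_x)\,[u_x-V_x(D')]
-\sum_{\sigma,\alpha}w_\sigma h_{\alpha-\sigma}
(\xi^+_\sigma\xi^+_\alpha-\xi^-_\sigma\xi^-_\alpha),
\end{equation}
where
\[
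V_\alpha=\sum_\sigma w_\sigma h_{\alpha-\sigma}\delta\xi_\sigma,\qquad
V_\sigma=w_\sigma\sum_\alpha h_{\alpha-\sigma}\delta\xi_\alpha .
\]
By (\ref{wt}), the jumps with given bond and given $K^+$ contribute
\begin{equation}\label{Gamma}
\Gamma\,\big\langle\mathbf 1\{D'\text{ neither meets nor touches }K^+\}(\Delta f)^2\big\rangle
\le\Gamma\av{(\Delta f)^2},\qquad
\Gamma=\prod_{K\subset K^-}\wt(K)\,q^{-j(K)} .
\end{equation}
Here $D'$ has the equilibrium law, the product is over the clusters of $K^-$,
and $j(K)\le3$ counts the neighbors of $\sigma_0$ in $K$.

A factor of $\Gamma$ equals $\lambda$ for an excess monomer and $b$ for a
vacancy monomer. For any other cluster it equals $q^{P-j}z^Q$, with
$P=|\partial K|/2\ge\max(3,2|Q|)$. Counting boundary bonds by rows and columns
shows that $j=2$ requires $P\ge4$ and $j=3$ requires $P\ge6$. So $P-j\ge2$
always, and $P-j\ge Q$. A negative cluster with $P\le4$ is a triomino with one
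site in $A$, which has $j\le1$. So $P-j\ge3$ for all these clusters with
$Q<0$. The factor is therefore at most
\[
C\lambda^2\quad(Q>0),\qquad q^2\quad(Q=0),\qquad C\lambda b\quad(Q<0).
\]
In particular every factor is $O(\lambda)$. There are five cases.

(i) \emph{$K^-$ has no charged cluster.} Then $\xi^\pm=0$ and $\Delta f=0$.
This includes the flip-flop jumps of Ref.~\cite{AMCZ}.

(ii) \emph{$K^-$ has charged clusters, all positive.} Then $\xi^\pm$ live on
$A$ and have equal sums. So $\Delta f$ is a bounded combination of nearby
gradients of $u-V$ on $A$. If $K^-$ is a single monomer, then $K^+$ is a link
$l$, $\Gamma=\lambda$ and $\Delta f=\pm\frac12\nabla_l(u-V)$. Each link has
two such jumps. In all other cases $\Gamma\le C\lambda^2$. The total is at
most $(1+C\lambda)\lambda\av{\cD_A(u-V)}$. Using $\av V=0$, (\ref{lin}) and
(\ref{h}),
\[
\lambda\av{\cD_A(u-V)}\le\lambda\cD_A(u)+(1+C\lambda)\lambda b|w|_2^2\,\cD(h)
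\le\lambda\cD_A(u)+(1+C\beta)\cE_{\rm r}(u).
\]

(iii) \emph{$K^-$ has charged clusters, all negative.} In the same way the
total is at most $(1+C\lambda)b\av{\cD_B(u-V)}$, and
\[
b\av{\cD_B(u-V)}\le b\cD_B(u)+Cab\big[|h|_2^2\,\cD(w)+\beta|w|_2^2\big].
\]
The last term is $O(q)\,\cE_{\rm r}(u)$.

(iv) \emph{$K^-$ has clusters of both signs.} By conservation of charge,
$\sum_x(\xi^+_x-\xi^-_x)u_x$ equals
$\sum_\sigma(\xi^+_\sigma-\xi^-_\sigma)w_\sigma$ plus a bounded combination of
nearby gradients of $u$ on $A$. If $K^-$ consists of two monomers $\alpha$ and
$\sigma$, then $\Gamma=q^3$. The $w$ terms of (\ref{df}) then combine to
$-w_\sigma(1-h_{\alpha-\sigma})=O(\beta w_\sigma)$. In all other cases
$\Gamma\le C\lambda q^3$. Also
$\sum_x\av{V_x^2}\le Ca|h|_2^2|w|_2^2\le C\beta^2|w|_2^2$. Since
$\lambda\le C\beta^2$, the total is at most
\[
Cq^3\big[\cD_A(u)+\beta^2|w|_2^2\big]\le C\lambda\cE_{\rm d}(u)+C\beta\cE_{\rm r}(u).
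\]

(v) \emph{$\operatorname{diam}K^+>r_1$.} We use the reverse jump. The
configuration has probability at most $q^{25}$ by (\ref{tail}), and the rate
is at most $q^{-3}$. The change of $\xi$ is local and carries no charge. We
bound the linear part as in (iv), and the change of $\cQ$ using
$|h|_1\le Cq^{-2}$. The total is at most $Cq^{18}[\cD_A(u)+|w|_2^2]$.

Adding the five cases,
\[
\cE(f_u)\le(1+C\lambda)\cE_{\rm d}(u)+(1+C/\phi)\cE_{\rm r}(u)+Cab|h|_2^2\,\cD(w).
\]
By (\ref{apriori}) and (\ref{h2}), $t\cE(f_u)\le t\cE_0(u)+C\epsilon$. Since
$f_u-Iu$ is negligible,
\begin{equation}\label{upper}
\Phi(f_u)\le\Phi_0+C\epsilon .
\end{equation}

\subsection{Lower bound}

We construct a linear functional $F$ on local functions, a negligible variable
$Y$, and a number $E$ such that
\begin{equation}\label{flow}
tF(f)=\av{f\,[I(g-u)+Y]},\qquad F(f)^2\le E\,\cE(f),\qquad
tE\le t\cE_0(u)+C\epsilon .
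\end{equation}
These properties suffice. Indeed $\cE(f)\ge2F(f)-E$, so
\begin{equation}\label{lower}
\Phi(f)\ge\av{f^2}-2\av{f\,(Iu-Y)}-tE\ge-\av{(Iu-Y)^2}-tE\ge\Phi_0-C\epsilon .
\end{equation}

\emph{Inserting a monomer.} If $x$ is open, put $\pi_Dx=x$. Otherwise let
$\pi_Dx$ be the lexicographically first site, on the sublattice of $x$, in the
rim of the hole containing $x$. Define
\[
f^D(x)=f(D\cup\{\pi_Dx\}),\qquad
M_x=\#\{y\in D:\pi_{D\setminus\{y\}}x=y\}.
\]
Let $m_\sigma$ be the indicator that $\sigma$ is the only defect in
$\Lambda_\sigma(5)$. Both $M$ and $m$ are monomer-like; for $M$ this follows
from the properties of $\rho_x$ stated after (\ref{tail}). Adding a defect at
a free site $y$ multiplies the weight by $a_y$. For $y\in A$ it does not
change $m_\sigma$. This gives the exact identities
\begin{equation}\label{mecke}
a_x\av{f^D(x)}=\av{M_xf},\qquad
a\av{m_\sigma f^D(\alpha)}=\av{m_\sigma M_\alpha f}
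=ab\,\av{\mathbf 1\{\sigma\text{ free}\}f^{D\cup\{\sigma\}}(\alpha)} .
\end{equation}
In particular $\av{M_x}=a_x$.

\emph{The flow.} Let $N'=\lceil\max(t,1)/q\rceil$ and $p=P_{2N'+1}$. Put
\[
V'_\alpha=\beta\sum_\sigma w_\sigma G^{N'}_{\alpha-\sigma}\,\delta m_\sigma,
\qquad V'_\sigma=0 .
\]
Let $\chi_\sigma$ be the indicator that $\sigma$ is free, $\rho_\sigma=r_1$,
and $\Lambda_\sigma(r_1)$ contains at most one defect. We take $F=F_1+F_2$,
where
\begin{equation}
F_1(f)=\av{\cE_{\rm d}(u-V',f^D)},\qquad
F_2(f)=\frac{\kappa ab}{4}\sum_{\sigma,e}w_\sigma
\big\langle\chi_\sigma\,[f^{D\cup\{\sigma\}}(\sigma+e)-f(D)]\big\rangle ,
\end{equation}
and $\cE_{\rm d}(\cdot,\cdot)$ is the bilinear form. The part $F_1$ moves one
monomer among the others. The part $F_2$ creates a pair.

\emph{Divergence of the flow.} Let $Z_\sigma$ be the part of
$m_\sigma(P_1M)_\sigma$ that $\chi_\sigma$ excludes:
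\[
Z_\sigma=\frac{m_\sigma}{4}\sum_e\sum_{y\in D}
\mathbf 1\{\pi_{D\setminus\{y\}}(\sigma+e)=y\}\,
[1-\chi_\sigma(D\setminus\{y,\sigma\})].
\]
It is tame and nonnegative. Its mean is
$ab\,\mathrm P(\sigma\text{ free},\,\chi_\sigma=0)\le C\lambda a^2b$, by
(\ref{two}). From (\ref{mecke}) and $\cA G^{N'}=P_1-p$ we get
$F(f)=\av{f\psi}$, where
\begin{equation}\label{psi}
\psi=\sum_x(\Omega_{\rm d}u)_xM_x+\kappa\sum_\sigma w_\sigma
\Big[\av{m_\sigma}(P_1M)_\sigma+a\,\delta m_\sigma
+\delta m_\sigma\,(p\,\delta M)_\sigma-Z_\sigma-ab\chi_\sigma\Big].
\end{equation}
Since $F(1)=0$, we may subtract the mean from each term. We must show that
$t\psi$ differs from $I(g-u)=tI\Omega u$ by a negligible variable.

Replace $M$ and $m$ by $\eta$, and $\av{m_\sigma}=b(1+O(\lambda))$ by $b$, in
the first sum and in the first two terms of the bracket. This gives exactly
$I\Omega u$. After multiplication by $t$ the errors are negligible, by
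(\ref{lin}) and the last bound in (\ref{apriori}).

For the remaining terms, (\ref{apriori}) gives
\[
t\kappa\sqrt b\,|w|_2\le C\theta/a,\qquad \theta=s/(\phi+s).
\]
Also $|p|_2^2\le|p|_\infty\le C/N'$ and $aN'\ge\max(\lambda,s)$. By
(\ref{quad}), the quadratic term of $t\psi$ has variance at most
\[
C\theta^2\Big[\frac1{aN'}+\frac{\lambda}{(aN')^2}\Big]\le\frac{C\theta^2}{s}\le C\epsilon .
\]
Its covariance with $Iv$ is at most
$C\lambda\theta\|v\|/(aN')\le C\lambda\|v\|$. By (\ref{cumA}), the $Z$ term
has variance $O(\lambda)$ and covariance $O(\lambda a\|v\|)$ with $Iv$. The
$\chi$ term has variance $O(b)=O(\lambda^2)$. So all three are negligible,
which proves the first part of (\ref{flow}).

\emph{Energy of the flow.} Put $c_l=\lambda$ for links with ends in $A$,
$c_l=b$ for links with ends in $B$, and $J_l=\nabla_l(u-V')$. Then
$F_1(f)=\frac12\sum_lc_l\av{J_l\nabla_lf^D}$. We locate a link by its middle
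site.

Suppose that a link $l=(x,y,x')$ is not entirely open. Its open sites together
with the rims of the holes it meets form a connected set. In this set choose a
self-avoiding path from $\pi_Dx$ to $\pi_Dx'$. The path has even length, so it
splits into open links, all within distance $8$ of a defect. Rerouting $J_l$
along it gives
\[
F_1(f)=\frac12\sum_{l=(x,y,x')}c_l\av{\tilde J_l\,\Delta_lf},\qquad
\Delta_lf=f(D\cup\{x'\})-f(D\cup\{x\}).
\]
The new current $\tilde J$ vanishes except on open links, and
$|\tilde J_l|\le\sum_{|l'-l|\le\rho_l}|J_{l'}|$. For an open link,
$\frac12c_l(\Delta_lf)^2$ is at most the contribution to (\ref{dir}) of the
two jumps with $K^+=l$ and $D'=D$. Different pairs $(l,D)$ use different
jumps.

Call a link \emph{clean} if $D$ has no defect within distance $r_1$ of it, and
\emph{dirty} otherwise. Write $\cE=\cE'+\cE''$, where $\cE'$ contains the
jumps that belong to clean links. On a clean link $\tilde J_l$ is $J_l$ or
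$0$. By the Schwarz inequality, the square of the clean part of $F_1$ is at
most $E'\cE'(f)$, where
\begin{equation}\label{E1}
E'=\av{\cE_{\rm d}(u-V')}
\le\cE_{\rm d}(u)+(1+C\lambda)q^3\beta^2|w|_2^2\,\cD(G^{N'})
\le\cE_{\rm d}(u)+\Big[1+\frac{C\ln(2+s)}{\phi}\Big]\cE_{\rm r}(u).
\end{equation}
We used (\ref{lin}), (\ref{G1}) and $N'\le C(1+s)N$.

For dirty links put $W_l=\mathbf 1\{l\text{ dirty}\}e^{2\rho_l}$. This
variable is tame and $\av{W_l}\le Ca$. We have
\[
\mathbf 1\{l\text{ dirty}\}\tilde J_l^2\le CW_l\sum_{l'}e^{-|l-l'|}J_{l'}^2 .
\]
Now
$\av{W_l\delta m_\sigma\delta m_{\sigma'}}=\av{W_l;m_\sigma;m_{\sigma'}}+\av{W_l}\av{m_\sigma;m_{\sigma'}}$.
So (\ref{cumA}) gives, for any coefficients $v_\sigma$,
\[
\Big\langle W_l\Big(\sum_\sigma v_\sigma\delta m_\sigma\Big)^2\Big\rangle
\le Cb\sum_\sigma v_\sigma^2\big(e^{-|l-\sigma|}+a\big).
\]
Take $v_\sigma=\beta w_\sigma\nabla_{l'-\sigma}G^{N'}$ and use (\ref{G1}) and
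(\ref{G2}). The square of the dirty part of $F_1$ is then at most
$E''\cE''(f)$, with
\begin{equation}\label{E2}
E''=Ca\,\cE_{\rm d}(u)+Cq^3\beta^2|w|_2^2(1+a\ln N')
\le C\lambda\cE_{\rm d}(u)+\frac{C\ln(2+s)}{\phi}\cE_{\rm r}(u).
\end{equation}

It remains to bound $F_2$. Let $\chi_\sigma=1$ and $e_1=(1,0)$. A pair is
created by three jumps, as in Ref.~\cite{AMCZ}:
\[
\sigma+2e_1\to\sigma+3e_1,\qquad \sigma\to\sigma+e_1,\qquad
\sigma+e_1\to\sigma+2e_1 .
\]
For these jumps the product of rate and weight, relative to $\wt(D)$, is $1$,
$q^3$ and $q^3$. They leave a vacancy at $\sigma$ and an excess particle at
$\sigma+3e_1$.

The hole of $D\cup\{\sigma\}$ that contains $\sigma$ consists of at most two
$11\times11$ squares. So the target $\pi_{D\cup\{\sigma\}}(\sigma+e)$ lies
within distance $17$ of $\sigma$. Move the excess particle to it along
boundedly many links that avoid the $3\times3$ squares around $\sigma$ and
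around the other nearby defect, if there is one. This is possible because
these two defects are at distance at least $6$. Each jump on the way has
relative rate times weight $\lambda b=q^3$.

All these jumps belong to $\cE''$, and each is used by boundedly many triples
$(\sigma,e,D)$. Therefore
\begin{equation}\label{E3}
F_2(f)^2\le C(\kappa ab)^2q^{-3}|w|_2^2\,\cE''(f)=C\beta\,\cE_{\rm r}(u)\,\cE''(f).
\end{equation}
Combining (\ref{E1})--(\ref{E3}) by the Schwarz inequality gives
$F(f)^2\le E\cE(f)$, with
\[
E=(1+C\lambda)\cE_{\rm d}(u)+\Big[1+\frac{C\ln(2+s)}{\phi}\Big]\cE_{\rm r}(u).
\]
By (\ref{apriori}), $tE\le t\cE_0(u)+C\epsilon$. This completes (\ref{flow}).

\subsection{From the resolvent to the time dependence}

The bounds (\ref{upper}) and (\ref{lower}) give $\|I^*RI-R_0\|\le C\epsilon$.
Moreover $\av{(f_u-RIg)^2}\le\Phi(f_u)-\min\Phi\le C\epsilon$, and $f_u-Iu$ is
negligible. Hence $\|RI-IR_0\|\le C\sqrt\epsilon$. Such approximate
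intertwining relations are a standard way to compare operators on different
spaces \cite{Post}.

Put $U=I(I^*I)^{-1/2}$. It is an isometry, and $\|U-I\|\le C\lambda$. With
respect to the projection $UU^*$, the off-diagonal blocks of $R$ have norm at
most $C\sqrt\epsilon$. Also $\|U^*RU-R_0\|\le C\epsilon$. Expand $e^{i\nu R}$
in the off-diagonal blocks by applying Duhamel's formula twice. The
first-order term has no diagonal part, so
\[
\|U^*e^{i\nu R}U-e^{i\nu R_0}\|\le C(|\nu|+\nu^2)\epsilon,\qquad\nu\in\mathbb R .
\]
Finally, $e^{-t\cL}=\Psi(R)$ and $e^{-t\Omega}=\Psi(R_0)$, where
$\Psi(r)=e^{1-1/r}$ on $(0,1]$. This function extends to a smooth function of
compact support on $\mathbb R$. Integrating the last bound against its Fourier
transform, and replacing $U$ by $I$, proves (\ref{main}). \eop

\section{Fluctuations in probe area: comparison with earlier theory}\label{sec_probe}

Apply Theorem~\ref{thm} to the function equal to $e^{ikx}$ on $A$ and to
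$-e^{ikx}$ on $B$ inside the probe area, and to zero outside. Its squared norm
is at most $CaL^2$. Letting $L\to\infty$, we obtain for all $t$ and $k$
\begin{equation}\label{Stk}
S(t,k)=S^0(t,k)+O(a\epsilon(t)).
\end{equation}
For even $L$ and $k=0$, a reflection of the probe area exchanges the
sublattices and cancels the staggered part of the kernel of $e^{-t\Omega}$.
Hence, uniformly in $L$ and $t$,
\begin{equation}\label{SL}
S_L(t)=\frac1{L^2}\int_{[-\pi,\pi]^2}\frac{d^2k}{(2\pi)^2}\,S^0(t,k)
\prod_{i=1}^2\frac{\sin^2(k_iL/2)}{\sin^2(k_i/2)}+O(a\epsilon(t)).
\end{equation}
The static fluctuations are $S^0(0,k)=(a+b)/2$, so $\epsilon$ is the error
relative to them. We now describe the main regimes.

\emph{Kinetic times.} We have
$\|e^{-t\Omega}-e^{-t\Omega_{\rm d}}\|\le t\kappa(a+b)$. So the monomer
formula of Ref.~\cite{AMCZ}, which is (\ref{SL}) with $\kappa=0$, holds with
error $O(a\lambda(1+t/\phi))$. At half filling this is $O(q^3(1+t/\phi))$. The
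error in (\ref{SL}) is smaller at later times: it remains $O(q^3)$ up to
$t\sim\phi^2$, and it is smaller than $q^3t/\phi$ by a factor of order
$1/\phi$ for $\phi^2\le t\le1/q$.

\emph{Relaxation of the order parameter.} At the superlattice wave vector
$k=(\pi,\pi)$ we have $\omega=0$ and $\gamma=-1$, so
\begin{equation}
S^0(t,k)=\frac{(a-b)^2}{2(a+b)}+\frac{2ab}{a+b}\,e^{-\kappa(a+b)t}.
\end{equation}
At half filling this gives, uniformly in $t$,
\begin{equation}\label{order}
S\big(t,(\pi,\pi)\big)=q^2\Big[\exp\Big(-\frac{8\pi qt}{\phi}\Big)
+O\Big(\frac{\ln\phi}{\phi}\Big)\Big].
\end{equation}
The relaxation time is $\phi e^\phi/8\pi$. Theories without recombination give
no decay at this wave vector.

\emph{Crossover.} Let $z=1$ and $t=T\phi/q$ with $T>0$ fixed. Let
$\phi\to\infty$, with $\phi/q\ll L^2\ll\phi/q^2$. The integral in (\ref{SL})
is concentrated at $|k|\sim1/L$. There $t\omega\to0$, $t\omega/q\to\infty$ and
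$t\kappa a=4\pi T$. Hence $e^{-t\Omega}\to\operatorname{diag}(0,e^{-4\pi T})$,
and
\begin{equation}\label{plateau}
S_L(t)/q^2\to\tfrac12e^{-4\pi T}.
\end{equation}
The decay is exponential and does not depend on the size of the probe area.

This limit distinguishes (\ref{kappa}) from simpler closures. Independent
monomers give $\frac12$ in place of (\ref{plateau}). A contact estimate, which
counts the jumps of an excess particle onto a vacancy and ignores the
depletion around it, gives $\kappa$ of order $1/q$. Both eigenvalues of
$t\Omega$ then diverge, and the limit is $0$. So both closures miss
(\ref{plateau}) by a finite fraction of the static fluctuations.

\emph{Hydrodynamic times.} Keep $\phi$ and $z$ fixed, put $k=k_0/\sqrt t$, and
let $t\to\infty$. The small eigenvalue of (\ref{matrix}) is
$D_{\rm c}|k|^2+O(|k|^4)$, and $\epsilon(t)\to\lambda$. Therefore
\begin{equation}\label{hydro}
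\limsup_{t\to\infty}\Big|S(t,k_0/\sqrt t)-\frac{a+b}2e^{-D_{\rm c}|k_0|^2}\Big|
\le C\lambda a,\qquad D_{\rm c}=4\,\frac{a/q+b}{a+b}.
\end{equation}
The coefficient $D_{\rm c}$ is the weighted mean of the two monomer
diffusivities, as expected from the defect picture of Ref.~\cite{Chumak}.
Equation (\ref{hydro}) proves this description at a fixed temperature inside
the ordered phase, with an error that is exponentially small in $\phi$ at half
filling.

\section{Discussions}

At half filling the correlations decay in three stages. Up to times of order
$\phi/q$, the two kinds of monomers walk independently. At such times a
vacancy is typically reached by an excess particle, and the pair recombines.
The extra factor $\phi$ arises because a newly created pair usually recombines
again: it separates to the mean distance between defects only with probability
of order $1/\phi$. At later times only the conserved charge survives, and it
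diffuses with the coefficient $D_{\rm c}$. Equation (\ref{S0}) describes all
three stages and the transitions between them.

The result has the following limits. First, the term $\lambda$ in $\epsilon$
cannot be removed from (\ref{main}), because
$\av{\eta_x}=q^2+4q^3+\dots$ at half filling. The flip-flop correction of
Ref.~\cite{AMCZ}, which decays in a time $q^3$, has this size and is not
resolved by our bound. Second, the error is measured against the static
fluctuations. The theorem therefore does not determine the $t^{-1}$ tail for a
probe area of fixed size. Third, the vacancy-rich region $z\ll1$ is not
covered. Finally, the constants have not been optimized and the theorem is a
low-temperature statement. It makes no numerical claim at the values
$\phi\le3$ simulated in Refs.~\cite{ACM,AMCZ}, where a constant added to the
logarithm in (\ref{kappa}) could matter.

Finding that constant is a natural next step. In our construction the trial
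function is accurate for clouds smaller than the distance between defects, and
the trial flow for clouds larger than it. Closing the gap seems to require
terms that involve three defects.

\begin{thebibliography}{99}
\bibitem{Kawasaki} K. Kawasaki, Phys. Rev. \textbf{145}, 224 (1966).
\bibitem{Spohn} H. Spohn, \emph{Large Scale Dynamics of Interacting Particles}
(Springer, Berlin, 1991).
\bibitem{Gortel} Z. W. Gortel and M. A. Za{\l}uska-Kotur, Phys. Rev. B
\textbf{70}, 125431 (2004).
\bibitem{Miret} S. Miret-Art\'es, arXiv:2608.03398; arXiv:2610.33147.
\bibitem{Hazra} A. Hazra, A. Bandyopadhyay, R. Sen, and P. Pradhan,
arXiv:2612.38966.
\bibitem{Chumak} A. A. Chumak and C. Uebing, Eur. Phys. J. B \textbf{9}, 323
(1999).
\bibitem{ACM} P. Argyrakis, A. A. Chumak, and M. Maragakis, Phys. Rev. B
\textbf{71}, 224304 (2005).
\bibitem{AMCZ} P. Argyrakis, M. Maragakis, O. Chumak, and A. Zhugayevych,
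\emph{Dynamic correlations in an ordered c(2$\times$2) lattice gas},
arXiv:0709.1623.
\bibitem{VY} S. R. S. Varadhan and H.-T. Yau, Asian J. Math. \textbf{1}, 623
(1997).
\bibitem{CCR} N. Cancrini, F. Cesi, and C. Roberto, Electron. J. Probab.
\textbf{10}, 216 (2005).
\bibitem{GuYang} C. Gu and L. Yang, arXiv:2509.20797.
\bibitem{SY} H. Spohn and H.-T. Yau, J. Stat. Phys. \textbf{79}, 231 (1995).
\bibitem{Torney} D. C. Torney and H. M. McConnell, Proc. R. Soc. London A
\textbf{387}, 147 (1983).
\bibitem{HR} A. Hammond and F. Rezakhanlou, arXiv:math/0507522.
\bibitem{RR} M. Ranjbar and F. Rezakhanlou, Commun. Math. Phys. \textbf{296},
769 (2010).
\bibitem{Liggett} T. M. Liggett, \emph{Interacting Particle Systems}
(Springer, New York, 1985), Chaps.~I and IV.
\bibitem{Dobrushin} R. L. Dobrushin, Funct. Anal. Appl. \textbf{2}, 302
(1968).
\bibitem{vdB} J. van den Berg, Commun. Math. Phys. \textbf{152}, 161 (1993).
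\bibitem{Timar} H. Kesten, in \emph{Lecture Notes in Mathematics} Vol.~1180
(Springer, Berlin, 1986), p.~125; \'A. Tim\'ar, arXiv:0711.1713.
\bibitem{Post} O. Post, \emph{Spectral Analysis on Graph-like Spaces}
(Springer, Berlin, 2012).
\end{thebibliography}

\end{document}
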